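# Bulk viscosity of a dilute Fermi gas from the Fermi liquid to the classical limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study spin-1/2 fermions in three dimensions with a short-range interaction that has no bound states. We determine the bulk viscosity of the dilute normal gas, at leading order in the gas parameter, for all temperatures. The complete result known so far assumes both zero range and small fugacity, and we remove each assumption in turn. For an arbitrary potential, we express the bulk viscosity at second order in fugacity through the phase shifts alone. This formula contains both the zero-range result and Enskog's hard-sphere result. For arbitrary fugacity, we obtain the bulk viscosity at second order in the scattering length. It is the sum of a collisional term, which we find in closed form, and a kinetic term governed by a linearized Boltzmann equation. We solve this equation exactly in the degenerate limit. Both terms then scale as $T^2$, but the collisional term, which is absent from Landau's kinetic theory, is about 230 times larger.

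## 1 Introduction

A fluid under uniform compression produces entropy at a rate set by its bulk viscosity $\zeta$. Conformal symmetry forces $\zeta$ to vanish in the unitary Fermi gas [1], in agreement with experiment [2]. For other interactions, $\zeta$ measures the breaking of scale invariance in the dynamics. It is harder to compute than the shear viscosity, because the relevant part of the pressure is a two-body operator.

For a zero-range interaction at high temperature, kinetic theory [3] and the quantum virial expansion [4–6] gave different answers [7]. Fujii and Enss [8] resolved the discrepancy by resumming the pinch singularities of the Kubo formula. They showed that, for scattering length $a<0$, the two answers must be added to obtain the complete bulk viscosity at second order in the fugacity $z=e^{\beta\mu}$.

Less is known beyond this case. Maki and Zhang [9] included an effective range in the two-body term, without the pinch-singular term. General potentials have been treated in classical kinetic theory [10,11], and with a density-corrected quantum Boltzmann equation that uses a relaxation-time model for pair correlations [12]. For degenerate fermions, there is a self-consistent numerical approximation at strong coupling [5], and Landau's kinetic equation predicts $\zeta\propto T^2$ [13].

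The aim of this paper is to extend the complete result of Ref. [8] to two limits:

- **(I)** small fugacity, with an arbitrary potential without bound states;
- **(II)** arbitrary fugacity, with $k|a|\ll1$, where $k$ is a typical momentum.

The two limits overlap. Together they cover every temperature of a dilute normal gas, because $z\gtrsim1$ and $n|a|^3\ll1$ imply $k|a|\ll1$.

We first summarize the results. In both limits $\zeta=\zeta_{\rm coll}+\zeta_{\rm kin}$, with

$$
\zeta_{\rm coll}=\frac{\beta}{18}\int_{1234}f_1f_2\bar f_3\bar f_4\left(|\dot{\mathcal T}_e|^2+3|\dot{\mathcal T}_o|^2\right),\qquad
\zeta_{\rm kin}=2\beta\langle X,\mathcal L^{-1}X\rangle . \tag{1}
$$

Here $\mathcal T_{e,o}$ are the even and odd parts of the on-shell $T$-matrix, and the dot is the logarithmic derivative with respect to the length scale of the potential. The operator $\mathcal L$ is the linearized collision operator. The source $X$ is given by Eq. (20) in limit (I) and by Eq. (32) in limit (II).

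In limit (I), both terms depend only on the phase shifts $\delta_l(k)$. In particular,

$$
\lambda^3\zeta_{\rm coll}=\frac{2\sqrt2}{9\pi}z^2\int_0^\infty dx\,e^{-x}\sum_l\nu_l\left(k\frac{d\delta_l}{dk}\right)^2_{k=\sqrt{mTx}}, \tag{2}
$$

where $\lambda=\sqrt{2\pi\beta/m}$, and $\nu_l=2l+1$ for even $l$ and $\nu_l=3(2l+1)$ for odd $l$.

In limit (II), the collisional term is known to all orders in fugacity:

$$
\zeta_{\rm coll}=\frac{8a^2}{9\sqrt\pi\,\lambda^5}\int_0^\infty dt\,J\big(ze^{-t^2}\big),\qquad
J(y)=-\frac{4y}{1+y}\,\mathrm{Li}_2(-y)-2\ln^2(1+y). \tag{3}
$$

The kinetic term is nonnegative and starts at $O(z^4)$. The total bulk viscosity therefore has the expansion

$$
\zeta=\frac{4a^2}{9\lambda^5}\left[\sqrt2\,z^2-\sqrt3\,z^3+O(z^4)\right], \tag{4}
$$

whose first term is the weak-coupling limit of Ref. [8]. For $T\ll T_F$, we evaluate both terms exactly:

$$
\zeta=n\,(k_Fa)^2\left(\frac{T}{T_F}\right)^2\left[\frac{\pi}{18}+\frac{32\,(2\ln2-1)^2}{2025\,\pi}\right]. \tag{5}
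$$

Landau's kinetic equation yields only the second term, which is $0.4\%$ of the total. To our knowledge, Eqs. (2), (3) and (5) have not been obtained before. The idea of adding an irreducible term and a pinch-singular term is taken from Ref. [8], and the resummation of the ladder from Refs. [14–16].

Section 2 sets up the Kubo formula and separates its two leading contributions. Sections 3 and 4 evaluate them in limits (I) and (II), and Section 5 concludes. Two calculations are deferred to the appendices.

We use $\hbar=k_B=1$, $\epsilon_p=p^2/2m$, $\xi_p=\epsilon_p-\mu$, the Fermi function $f_p=1/(e^{\beta\xi_p}+1)$, and $\bar f=1-f$. Momentum integrals are abbreviated as $\int_{\mathbf p}=\int d^3p/(2\pi)^3$ and

$$
\int_{1234}\equiv\int_{\mathbf p_1,\dots,\mathbf p_4}(2\pi)^4\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,\delta^3(\mathbf p_1+\mathbf p_2-\mathbf p_3-\mathbf p_4).
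$$

## 2 Preliminary

### 2.1 Microscopics

We consider an unpolarized gas of total density $n$ with the Hamiltonian

$$
\hat H=\sum_i\frac{\hat{\mathbf p}_i^2}{2m}+\sum_{i<j}V(r_{ij}). \tag{6}
$$

The potential is central, spin independent and of finite range $r_0$. We assume that $a$ is finite and that there are no bound states of any number of particles. Hard spheres and the zero-range interaction with $a<0$ are included as limiting cases. In limit (II) we also assume $|a|\gtrsim r_0$, so that $s$-wave scattering dominates.

Two particles with relative momentum $k$ have relative energy $\varepsilon=k^2/m$. They scatter through an angle $\theta$ with the amplitudes

$$
\mathcal T_{e,o}=-\frac{4\pi}{mk}\sum_{l\ \text{even, odd}}(2l+1)\,\frac{e^{2i\delta_l}-1}{2i}\,P_l(\cos\theta) \tag{7}
$$

in the singlet and triplet channels, respectively. We write $|M|^2=|\mathcal T_e|^2+3|\mathcal T_o|^2$ and introduce the inner product $\langle A,B\rangle=\int_{\mathbf p}f_p\bar f_pA(p)B(p)$. The linearized collision operator is the symmetric operator defined by

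$$
\langle\varphi,\mathcal L\varphi\rangle=\frac14\int_{1234}|M|^2f_1f_2\bar f_3\bar f_4\,(\varphi_1+\varphi_2-\varphi_3-\varphi_4)^2. \tag{8}
$$

Its isotropic zero modes are $1$ and $\epsilon_p$. We denote the projector onto their orthogonal complement by $P_\perp$.

### 2.2 Kubo formula

Consider the rescaled potential $V_s(r)=s^{-2}V(r/s)$, and let a dot denote $s\,\partial_s$ at $s=1$. Its phase shifts are $\delta_l(ks)$, so that $\dot\delta_l=k\delta_l'$ and $\dot a=a$, where $\delta_l'=d\delta_l/dk$. The trace of the stress tensor is twice the kinetic energy minus $\sum_{i<j}r_{ij}V'(r_{ij})$, and therefore

$$
\sum_i\hat\Pi_{ii}=2\hat H+\hat W,\qquad \hat W=-\sum_{i<j}\left[2V+rV'\right]_{r=r_{ij}}=\dot{\hat H}. \tag{9}
$$

The Kubo formula [7] becomes

$$
\zeta=\frac19\lim_{\omega\to0}\frac{\operatorname{Im}\chi(\omega+i0^+)}{\omega}, \tag{10}
$$

where $\chi$ is the zero-momentum response function, per unit volume, of $\hat O=\hat W-c_N\hat N-c_E\hat H$. Since $\hat N$ and $\hat H$ are conserved, $\chi$ is independent of $c_N$ and $c_E$ at every $\omega\neq0$. We choose these constants below so as to remove the zero modes of $\mathcal L$.

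### 2.3 Pinch singularity

We classify the skeleton diagrams for $\chi$ by their two-line cuts. These are cuts through two fermion lines that separate the two insertions of $\hat O$. Let $\chi_{\rm irr}$ be the sum of the diagrams without such a cut. Let $\Lambda$ be the irreducible vertex that joins $\hat O$ to two fermion lines, and $\Gamma$ the full vertex. With the full propagator $\mathcal G$,

$$
\chi(i\omega)=\chi_{\rm irr}(i\omega)-2T\sum_n\int_{\mathbf p}F(i\nu_n+i\omega,i\nu_n),\qquad F=\Lambda\,\mathcal G(i\nu_n+i\omega)\,\mathcal G(i\nu_n)\,\Gamma . \tag{11}
$$

The function $F$ has cuts where either of its frequencies is real [14,16]. The analytic continuation of the second term in Eq. (11) is thus

$$
2\int_{\mathbf p}\int\frac{d\nu}{2\pi i}\Big\{f(\nu)F_{RR}+\big[f(\nu+\omega)-f(\nu)\big]F_{RA}-f(\nu+\omega)F_{AA}\Big\}, \tag{12}
$$

where the subscripts indicate retarded or advanced continuation. The middle term contains the pinch singularity

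$$
\mathcal G^R\mathcal G^A\simeq\frac{2\pi\,\delta(\nu-\xi_p)}{\gamma_p},\qquad \gamma_p=-2\operatorname{Im}\Sigma^R(\xi_p,p). \tag{13}
$$

It contributes $2\beta\langle\Lambda_{RA},\varphi\rangle$ to $\operatorname{Im}\chi/\omega$, where $\varphi=\Gamma_{RA}/\gamma_p$ and both vertices are on shell.

We use one standard result. When every two-line cut in the ladder for $\Gamma$ is replaced by Eq. (13), the ladder equation reduces to

$$
\mathcal L\varphi=\Lambda_{RA}. \tag{14}
$$

This holds in the Born approximation at any degeneracy, and in the $T$-matrix approximation at small fugacity [14,15]. A detailed derivation in the present notation is given for the contact interaction in Ref. [16]. The reduction involves only the rungs of the ladder, so it applies to any $\Lambda$.

### 2.4 Order counting

Let $\eta=z$ in limit (I) and $\eta=(ka)^2$ in limit (II). We show below that $\Lambda=O(\eta)$ once the conserved terms have been subtracted. The width $\gamma_p$ and each rung are also $O(\eta)$.

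The only exception is the Hartree rung in limit (II), which is $O(a)$. It is independent of frequency and momentum, so it factorizes the ladder into response functions that involve $\hat N$. These vanish at $\omega\ne0$, and the Hartree rung drops out.

At nonzero frequency, a diagram with $j$ two-line cuts is therefore $O(z^{j+2})$ in limit (I), where the closed fermion loop supplies one factor of $z$. In limit (II) it is $O(a^{2j+2})$. The irreducible part is $O(z^2)$ and $O(a^2)$, respectively. In either case, each cut costs one power of $\eta$. This has two consequences.

1. At nonzero frequency, the leading order of $\chi_{\rm irr}$ equals that of $\chi$. It can be computed by ordinary perturbation theory.
2. As $\omega\to0$, each cut of type $RA$ regains a factor $1/\eta$ through Eq. (13). A ladder is then of leading order only if all its cuts are pinched.

The leading-order bulk viscosity is consequently

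$$
\zeta=\underbrace{\frac19\lim_{\omega\to0}\frac{\operatorname{Im}\chi_{\rm irr}}{\omega}}_{\zeta_{\rm coll}}
+\underbrace{2\beta\langle X,\mathcal L^{-1}X\rangle}_{\zeta_{\rm kin}},\qquad X=\frac13P_\perp\Lambda^W_{RA}. \tag{15}
$$

Here $\Lambda^W$ is the irreducible vertex of $\hat W$, and the constants $c_N$ and $c_E$ have been chosen to produce $P_\perp$. Since $\mathcal L$ is nonnegative,

$$
\zeta_{\rm kin}=2\beta\,\sup_\varphi\frac{\langle X,\varphi\rangle^2}{\langle\varphi,\mathcal L\varphi\rangle}\ge0 . \tag{16}
$$

## 3 Arbitrary interaction at second order in fugacity

### 3.1 Irreducible contribution

At $O(z^2)$, only two-particle states contribute to the response of $\hat W$. Their center-of-mass motion gives a factor $2\sqrt2/\lambda^3$. Let $|\varepsilon l\rangle$ be the real, energy-normalized radial scattering states, whose degeneracy including spin is $\nu_l$. Then

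$$
\operatorname{Im}\chi_{\rm irr}(\omega)=\pi\,(1-e^{-\beta\omega})\,\frac{2\sqrt2\,z^2}{\lambda^3}\sum_l\nu_l\int_0^\infty d\varepsilon\,e^{-\beta\varepsilon}\,\big|\langle\varepsilon+\omega,l|W|\varepsilon l\rangle\big|^2 \tag{17}
$$

for $\omega>0$.

A small change $\Delta V$ of the potential shifts $\delta_l$ by $-\pi\langle\varepsilon l|\Delta V|\varepsilon l\rangle$. Because $W=\dot V$, the diagonal matrix element is

$$
\langle\varepsilon l|W|\varepsilon l\rangle=-\frac{1}{\pi}\,k\,\delta_l'(k). \tag{18}
$$

All information on the potential other than its phase shifts thus disappears at $\omega=0$. Inserting Eq. (18) into Eqs. (17) and (15) gives Eq. (2).

To recover the form (1), we note from Eq. (7) that the angular average of $|\dot{\mathcal T}_e|^2+3|\dot{\mathcal T}_o|^2$ is $(4\pi/mk)^2\sum_l\nu_l(k\delta_l')^2$. The phase space of the outgoing pair is $mk/2\pi$. With $f\to ze^{-\beta\epsilon}$ and $\bar f\to1$, Eq. (1) then reduces to Eq. (2).

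### 3.2 Pinch-singular contribution

At $O(z)$, the self-energy is the two-body ladder closed by one fermion line. The vertex $\Lambda^W$ follows on replacing one potential line of this ladder by $W$. The frequency $i\omega$ enters at that line, so

$$
\Lambda^W(i\nu+i\omega,i\nu;p)=z\int_{\mathbf q}e^{-\beta\epsilon_q}\sum_{\sigma'}\big\langle\mathbf k\big|[1+\mathcal TG_0]_{E+i\omega}\,W\,[1+G_0\mathcal T]_E\big|\mathbf k\big\rangle_{\rm as}. \tag{19}
$$

Here $\mathbf k=(\mathbf p-\mathbf q)/2$ and $E=i\nu+\mu+\epsilon_q-(\mathbf p+\mathbf q)^2/4m$. The operator $G_0$ is the free resolvent of the relative motion, $\sigma'$ is the spin of the closing line, and the matrix element is antisymmetrized.

The on-shell $RA$ continuation sends $E+i\omega\to\varepsilon+i0^+$ and $E\to\varepsilon-i0^+$. By the Lippmann–Schwinger equation, the matrix element becomes $\langle\psi^-_{\mathbf k}|W|\psi^-_{\mathbf k}\rangle$. We expand it using

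$$
|\psi^\pm_{\mathbf k}\rangle=(2\pi)^{3/2}\sqrt{\frac{2}{mk}}\sum_{l,m_l}i^le^{\pm i\delta_l}\,Y^*_{lm_l}(\hat{\mathbf k})\,|\varepsilon lm_l\rangle .
$$

The phases cancel in each partial wave. The vertex is therefore real, and it is the same at both ends of the ladder. The spin sum and the antisymmetrization turn $2l+1$ into $\nu_l$. With Eq. (18), we find

$$
X(p)=\frac13P_\perp\int_{\mathbf q}ze^{-\beta\epsilon_q}\,w(k),\qquad w(k)=-\frac{4\pi}{m}\sum_l\nu_l\,\delta_l'(k). \tag{20}
$$

Equations (2), (8), (15) and (20) determine the complete bulk viscosity at $O(z^2)$ from the phase shifts.

The kinetic term is closely related to the equation of state. Writing the pressure as $(2T/\lambda^3)(z+b_2z^2+\cdots)$, the Beth–Uhlenbeck formula [17] gives

$$
b_2=-\frac{1}{4\sqrt2}+\frac{\sqrt2}{\pi}\sum_l\nu_l\int_0^\infty dk\,\delta_l'\,e^{-\beta\varepsilon},
\qquad\text{so that}\qquad
\int_{\mathbf k}e^{-\beta\varepsilon}w(k)=\sqrt2\,\partial_\beta b_2 . \tag{21}
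$$

We evaluate Eq. (16) with the trial function $\varphi=L_2^{1/2}(\beta\epsilon_p)$, where $L_2^{1/2}(x)=(15-20x+4x^2)/8$. It is orthogonal to both zero modes.

A Gaussian integration of the Laguerre generating function shows that the thermal average over the total momentum $\mathbf P=\mathbf p+\mathbf q$ maps $L_j^{1/2}(\beta\epsilon_p)$ to $2^{-j}L_j^{1/2}(\beta\varepsilon)$. Equation (21) then yields

$$
\langle X,\varphi\rangle=\frac{z^2T}{24\lambda^3}\,B,\qquad B=D(2D+1)(2D+3)\,b_2,\qquad D=\beta\partial_\beta . \tag{22}
$$

In a collision $\mathbf k\to\mathbf k'$, we have $\varphi_1+\varphi_2-\varphi_3-\varphi_4=(\beta/2m)^2[(\mathbf P\cdot\mathbf k)^2-(\mathbf P\cdot\mathbf k')^2]$. The average of its square over $\mathbf P$ is $(\beta\varepsilon)^2\sin^2\theta$, and hence

$$
\langle\varphi,\mathcal L\varphi\rangle=\frac{\sqrt2\,z^2T}{4\pi^2\lambda^3}\,S,\qquad
S=\int_0^\infty dx\,e^{-x}x^2\left(\frac{mk}{4\pi}\right)^2\int d\Omega\,|M|^2\sin^2\theta , \tag{23}
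$$

with $k^2=mTx$. We obtain

$$
\lambda^3\zeta_{\rm kin}\ge\frac{\pi^2z^2}{72\sqrt2}\,\frac{B^2}{S}. \tag{24}
$$

The right-hand side is the first Sonine approximation. Including higher Laguerre polynomials increases it monotonically.

### 3.3 The resulting bulk viscosity for particular interactions

**Zero range.** Here $\delta_0=-\arctan ka$, and we set $v=\sqrt{\beta/m}\,/a$. Then $(k\delta_0')^2=v^2x/(x+v^2)^2$, and Eq. (2) gives

$$
\lambda^3\zeta_{\rm coll}=\frac{2\sqrt2}{9\pi}z^2v^2\left[-1-(1+v^2)e^{v^2}\mathrm{Ei}(-v^2)\right]. \tag{25}
$$

This is Eq. (1) of Ref. [8]. Using $b_2=\text{const}+e^{v^2}\mathrm{erfc}(-v)/\sqrt2$, we also find

$$
B=\frac{v}{\sqrt{2\pi}}\left[2(4+9v^2+2v^4)+\sqrt\pi\,v\,e^{v^2}(15+20v^2+4v^4)\,\mathrm{erfc}(-v)\right],
$$

$$
S=\frac{8\pi}{3}\left[2-v^2+v^4+v^6e^{v^2}\mathrm{Ei}(-v^2)\right].
$$

The right-hand side of Eq. (24) is then Eq. (2) of Ref. [8].

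**Effective range.** For $k\cot\delta_0=-R_0k^2$ and $|R_0|\ll\lambda$, Eq. (2) gives $4\sqrt2\,z^2R_0^2/9\lambda^5$, in agreement with Ref. [9].

**Classical hard spheres.** For diameter $d\gg\lambda$, the semiclassical phase shifts satisfy $k\delta_l'=-\sqrt{k^2d^2-l^2}$ for $l<kd$, and $\sum_l\nu_l\to\int4l\,dl$. Thus $w\propto k^2$, the integral in Eq. (20) is linear in $\epsilon_p$, and $X=0$. Moreover, $\sum_l\nu_l(k\delta_l')^2=(kd)^4$. With $n=2z/\lambda^3$, Eq. (2) becomes

$$
\zeta=\frac49\,n^2d^4\sqrt{\pi mT}. \tag{26}
$$

This is Enskog's bulk viscosity at low density [11], which provides an independent check of the normalization.

## 4 Arbitrary fugacity at second order in the scattering length

### 4.1 Irreducible contribution

For $k|a|\ll1$, the potential may be replaced by a contact interaction [18]. Its bare coupling $g_0$ satisfies $g_0^{-1}=g^{-1}-\int_{\mathbf k}m/k^2$, with $g=4\pi a/m$. The effective range and the higher partial waves change $\zeta$ only at higher order in $kr_0$. Since $\dot g=g$,

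$$
\hat W=\frac{g_0^2}{g}\int d^3r\,\hat\psi^\dagger_\uparrow\hat\psi^\dagger_\downarrow\hat\psi_\downarrow\hat\psi_\uparrow,\qquad
\frac{g_0^2}{g}=g+2g^2\int_{\mathbf k}\frac{m}{k^2}+O(g^3). \tag{27}
$$

At $O(g^2)$, the response function is that of the ideal gas:

$$
\operatorname{Im}\chi_{\rm irr}(\omega)=\pi g^2(1-e^{-\beta\omega})\int_{\mathbf p_1,\mathbf p_2,\mathbf p_3}f_1f_2\bar f_3\bar f_4\,\delta(\omega+\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4), \tag{28}
$$

with $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$. Its zero-frequency limit gives

$$
\zeta_{\rm coll}=\frac{R}{18\,T},\qquad R=g^2\int_{1234}f_1f_2\bar f_3\bar f_4 . \tag{29}
$$

This is Eq. (1) with $\dot{\mathcal T}_e=g$ and $\mathcal T_o=0$. The quantity $R$ is the total number of collisions per unit time and volume.

In Appendix A we evaluate $R$ in closed form, which leads to Eq. (3). Expanding $J$ in powers of $y$ gives every coefficient of the fugacity series:

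$$
\zeta_{\rm coll}=\frac{16a^2}{9\lambda^5}\sum_{j=2}^\infty\frac{(-z)^j}{\sqrt j}\sum_{i=1}^{j-1}\left(\frac1{i^2}-\frac1{ij}\right),\qquad z<1 .
$$

### 4.2 Pinch-singular contribution

Through $O(g^2)$, the irreducible vertex comes from inserting $\hat W$ into the Hartree diagram and into the second-order self-energy $\Sigma_2$. In the latter, $\hat W$ replaces either of the two interaction vertices. The three internal lines carry the total frequency $i\nu+i\omega$ in one case and $i\nu$ in the other. Therefore

$$
\Lambda^W(i\nu+i\omega,i\nu;p)=\frac{g_0^2}{g}\,\frac n2+\Sigma_2(i\nu+i\omega,p)+\Sigma_2(i\nu,p). \tag{30}
$$

The $O(g)$ term is a constant and is removed by $c_N$. This confirms the estimate $\Lambda=O(a^2)$ used in Section 2.4. In the $RA$ continuation, the imaginary parts of the two self-energies cancel and leave $2\operatorname{Re}\Sigma_2$.

The on-shell self-energy is

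$$
\operatorname{Re}\Sigma_2=g^2\,\mathrm P\!\int_{\mathbf p_2,\mathbf p_3}\frac{f_2\bar f_3\bar f_4+\bar f_2f_3f_4}{\epsilon_p+\epsilon_2-\epsilon_3-\epsilon_4},
$$

where P denotes the principal value. The numerator equals $f_2+f_3f_4-f_2(f_3+f_4)$. The term linear in $f$ cancels against the divergent term in Eq. (27), because $\mathrm P\int_{\mathbf k'}[(k^2-k'^2)^{-1}+k'^{-2}]=0$. What remains is the finite function

$$
U(p)=mg^2\,\mathrm P\!\int_{\mathbf q,\mathbf r}f_qf_r\left[\frac{1}{(\mathbf p-\mathbf q)\cdot(\mathbf p-\mathbf r)}+\frac{2}{(\mathbf r-\mathbf p)\cdot(\mathbf r-\mathbf q)}\right], \tag{31}
$$

which is the second-order part of the quasiparticle energy. The source is thus

$$
X(p)=\frac23P_\perp U(p). \tag{32}
$$

Since $X=O(a^2)$ and $\mathcal L=O(a^2)$, the kinetic term is $O(a^2)$, like the collisional term. Equations (3), (8), (15) and (32) give the complete bulk viscosity at this order for every $z$.

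For small $z$, we have $X=O(z^2)$ and $\mathcal L=O(z)$, and the inner product supplies one more factor of $z$. Hence $\zeta_{\rm kin}=O(z^4)$, which establishes Eq. (4).

The kinetic term is exactly what Landau's theory gives. Its kinetic equation has as source the change of the pressure per added quasiparticle, projected off the conserved quantities. By dimensional analysis of the energy functional, this change is $(2\tilde\epsilon_p+a\,\partial_a\tilde\epsilon_p)/3$, where $\tilde\epsilon_p=\epsilon_p+gn/2+U(p)$. The first term is the conserved energy. The second reduces to Eq. (32) after projection. No counterpart of $\zeta_{\rm coll}$ appears in that theory.

### 4.3 The resulting bulk viscosity in the degenerate limit

We now take $T\ll T_F=k_F^2/2m$ in the coefficient of $a^2$. The function $J(y)$ tends to $2\pi^2/3$ as $y\to\infty$ and vanishes as $y\to0$. The integral in Eq. (3) therefore approaches $(2\pi^2/3)\sqrt{T_F/T}$. With $n=k_F^3/3\pi^2$,

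$$
\zeta_{\rm coll}=\frac{2}{27\pi}\,m^2k_Fa^2T^2=\frac{\pi}{18}\,n(k_Fa)^2\left(\frac{T}{T_F}\right)^2 .
$$

For the kinetic term, $P_\perp$ removes the value and the slope of $U$ at the Fermi surface. The leading source comes from the curvature, which we compute in Appendix B. With $x=\beta\xi_p$, it is

$$
X=AT^2\left(x^2-\frac{\pi^2}{3}\right),\qquad A=\frac{8\,(2\ln2-1)}{15\pi^2}\,ma^2 . \tag{33}
$$

We solve the Boltzmann equation by the Fourier method of Refs. [13,19]. Let $\rho(x)=1/[2\cosh(x/2)]$, so that $f\bar f=\rho^2$ and, on shell, $f_1f_2\bar f_3\bar f_4=\rho_1\rho_2\rho_3\rho_4$. The angular integrations in Eq. (8) are given by Eq. (A.1), in which all momenta can be set to $k_F$. For an even function $\varphi$ and $\psi=\rho\varphi$, the result is

$$
\rho\,\mathcal L\varphi=\frac{4ma^2T^2}{\pi}\big[(\rho*\rho*\rho)\,\varphi-\rho*\rho*\psi\big],
$$

where $*$ denotes convolution and $\rho*\rho*\rho=\rho\,(x^2+\pi^2)/2$.

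Under the transform $\tilde\psi(u)=\int dx\,e^{iux/\pi}\psi(x)$, we have $\rho\to\pi\operatorname{sech}u$ and $x^2\to-\pi^2\partial_u^2$. The equation $\mathcal L\varphi=X$ becomes

$$
2\pi ma^2T^2\left(-\partial_u^2+1-2\operatorname{sech}^2u\right)\tilde\psi=\pi^3AT^2\,\sigma(u),\qquad
\sigma(u)=2\operatorname{sech}^3u-\tfrac43\operatorname{sech}u . \tag{34}
$$

The differential operator maps $h(u)\operatorname{sech}u$ to $-\cosh u\,(h'\operatorname{sech}^2u)'$. It therefore produces $\sigma(u)$ for $h'=-\tfrac23\tanh u$. Up to the zero mode $\operatorname{sech}u$, the solution is

$$
\tilde\psi=\frac{\pi^2A}{2ma^2}\,h(u)\operatorname{sech}u,\qquad h(u)=-\tfrac23\ln\cosh u . \tag{35}
$$

An integration by parts gives

$$
\int du\,\sigma\,h\operatorname{sech}u=\int du\,(h')^2\operatorname{sech}^2u=\frac{8}{27}.
$$

Using Parseval's identity and the density of states $N_0=mk_F/2\pi^2$ per spin, we arrive at

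$$
\zeta_{\rm kin}=2N_0\int dx\,\rho X\psi=\frac{4\pi^3}{27}\,\frac{N_0A^2T^2}{ma^2}
=\frac{32\,(2\ln2-1)^2}{2025\,\pi}\,n(k_Fa)^2\left(\frac T{T_F}\right)^2 . \tag{36}
$$

Adding $\zeta_{\rm coll}$ gives Eq. (5). The two coefficients are $0.1745$ and $7.5\times10^{-4}$.

## 5 Summary

We evaluated the Kubo formula for the bulk viscosity of a dilute Fermi gas in two overlapping limits that span all temperatures of the normal phase. At second order in fugacity, the result for any potential without bound states is fixed by the phase shifts [Eqs. (2) and (20)]. It includes the negative-scattering-length result of Ref. [8] as a special case.

At second order in the scattering length, the result holds to all orders in fugacity [Eqs. (3) and (32)]. Its degenerate limit [Eq. (5)] shows that the failure of quasiparticle kinetic theory found at high temperature [7] persists in the Fermi liquid. There, kinetic theory gives the correct power of $T$ but misses almost the entire coefficient.

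For hard spheres at fixed low density, the bulk viscosity is nonmonotonic in temperature. It rises as $T^2$ below $T_F$, falls as $(\sqrt2/9)\,n^2a^2\lambda\propto T^{-1/2}$ above $T_F$, and rises again as $T^{1/2}$ once $\lambda\ll a$.

These are leading-order diagrammatic results, and we have not addressed the convergence of the expansions. At intermediate degeneracy, the kinetic term is given by an explicit linear integral equation that we have not solved in closed form; Eq. (3) alone is then a lower bound. Gases with bound states and strongly interacting degenerate gases lie outside our analysis.

## Appendix A: Collision rate in closed form

We write the momentum delta function as a Fourier integral and average over the four directions. On the energy shell,

$$
\int_0^\infty \frac{dr}{r^2}\prod_{i=1}^4\sin(p_ir)=\frac\pi4\min_ip_i .
$$

For any function $Q$ of the four energies, this gives the familiar reduction

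$$
\int_{1234}Q=\frac{m^4}{8\pi^5}\int d\epsilon_1\cdots d\epsilon_4\,\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,\Big(\min_ip_i\Big)\,Q . \tag{A.1}
$$

Next we insert $\min_ip_i=\int_0^\infty dp\prod_i\theta(p_i-p)$ and measure all four energies from $\epsilon_p$. This shift preserves the delta function and replaces $z$ by $y=ze^{-\beta\epsilon_p}$. Hence

$$
R=\frac{2m^2a^2T^3}{\pi^3}\int_0^\infty dp\,J(y),\qquad
J(y)=\int_{x_i>0}d^4x\,\delta(x_1+x_2-x_3-x_4)\,f_1f_2\bar f_3\bar f_4 , \tag{A.2}
$$

where now $f_i=1/(e^{x_i}/y+1)$.

Take $y<1$ first, and define $E=x_1+x_2$, $u=ye^{-E}$ and $b=uy/(1-uy)$. Then $f_1f_2=b\,(1-f_1-f_2)$ and $\bar f_3\bar f_4=(1+b)(1-f_3-f_4)$. At fixed $E$, each of the two remaining integrals gives

$$
H(u)=\int_0^Edx\,(1-2f)=\ln\frac{y(1+u)^2}{u(1+y)^2},\qquad H'(u)=\frac{2}{1+u}-\frac1u .
$$

We have $db/dE=-b(1+b)$, $H(y)=0$, and $b=0$ at $u=0$. An integration by parts therefore yields

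$$
J=\int H^2\,db=2\int_0^ydu\,\frac{y(1-u)\,H}{(1-uy)(1+u)}=\frac{4y\,I_1+2(y-1)\,I_2}{1+y}. \tag{A.3}
$$

The two integrals that arise from the partial fractions are again done by parts:

$$
I_1=\int_0^y\frac{H\,du}{1+u}=-\mathrm{Li}_2(-y)-\ln^2(1+y),
$$

$$
I_2=\int_0^y\frac{yH\,du}{1-uy}=\mathrm{Li}_2(y^2)+2\int_0^ydu\,\frac{\ln(1-uy)}{1+u}.
$$

Differentiating the last expression gives $dI_2/dy=2\ln(1+y)/(1+y)$, so that $I_2=\ln^2(1+y)$.

Substitution into Eq. (A.3) gives the function $J$ of Eq. (3). Both this function and the integral in Eq. (A.2) are analytic for all $y>0$, so they agree for $y\ge1$ as well. Setting $p=2\sqrt\pi\,t/\lambda$ in Eq. (A.2) and using Eq. (29) completes the derivation of Eq. (3).

## Appendix B: Quasiparticle energy near the Fermi surface

### B.1 Zero temperature

At $T=0$, Eq. (31) was evaluated by Galitskii [20]; see Eqs. (28) and (29) of Ref. [21]. With $\kappa=p/k_F<\sqrt2$ and $t=1-\kappa^2$, the result is $U=(4/15\pi^2)(k_Fa)^2\,T_F\,\Phi$, where

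$$
\Phi=11-2\kappa^4\ln\frac{|t|}{\kappa^2}+\frac{10\,t}{\kappa}\ln\frac{1+\kappa}{|1-\kappa|}-\frac2\kappa(1+t)^{5/2}\ln\frac{1+\kappa\sqrt{1+t}}{|t|}. \tag{B.1}
$$

The total coefficient of $\ln|t|$ is $[2(1+t)^{5/2}-2(1-t)^{5/2}-10t]/\kappa=O(t^3)$. Through second order in $t$, the regular parts of the three logarithmic terms are

$$
\begin{aligned}
2(1-t)^2\ln(1-t)&\simeq-2t+3t^2,\\
\frac{20\,t}{\kappa}\ln(1+\kappa)&\simeq(20\ln2)\,t+(10\ln2-5)\,t^2,\\
-\frac2\kappa(1+t)^{5/2}\ln\big(1+\sqrt{1-t^2}\big)&\simeq-2\ln2-(6\ln2)\,t+\big(\tfrac12-7\ln2\big)t^2 .
\end{aligned}
$$

Their sum gives

$$
\Phi=11-2\ln2+(14\ln2-2)\,t+\tfrac32(2\ln2-1)\,t^2+O(t^3\ln|t|). \tag{B.2}
$$

The first two coefficients reproduce the known chemical potential and effective mass. Since $t=-\xi_p/T_F$, the third contributes $\tfrac32A\,\xi_p^2$ to $U$, with $A$ defined in Eq. (33).

### B.2 Thermal corrections

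We write $f=\theta(-\xi)+\Delta f$ in Eq. (31). The function $\Delta f$ is odd in $\xi$ and has width $T$. All energies $\xi$ below are $O(T)$.

The term linear in $\Delta f$ involves the angular average of the second-order Landau function, which consists of a Lindhard function and a particle-particle bubble. Near the Fermi surface, this average is linear in $\xi_p$ and $\xi_q$, up to terms of order $\xi^2\ln|\xi|$. Such terms are the known origin of the $T^3\ln T$ specific heat [22]. Because $\Delta f$ is odd, this contribution to $U$ is a $p$-independent multiple of $T^2$, up to $O(T^3\ln T)$.

The term quadratic in $\Delta f$ involves the angular average of the bracket in Eq. (31). By the Fourier representation used in Appendix A, the average of $[(\mathbf r-\mathbf p)\cdot(\mathbf r-\mathbf q)]^{-1}$ is proportional to

$$
\frac1{pqr}\int_0^\infty\frac{dx}{x^2}\,\sin px\,\sin qx\,\sin rx\,\cos\big(x\sqrt{p^2+q^2-r^2}\big).
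$$

The integral is a finite sum of terms $u\ln|u|$, with $u=p\pm q\pm r\pm\sqrt{p^2+q^2-r^2}$. The kernel thus differs from its value on the Fermi surface by at most $O(T\ln T)$. Since $\int_{\mathbf q}\Delta f=O(T^2)$ and $\int_{\mathbf q}|\Delta f|=O(T)$, this contribution is $O(T^3\ln T)$.

Altogether,

$$
U=\alpha_0(T)+\alpha_1\xi_p+\tfrac32A\,\xi_p^2+O(T^3\ln T). \tag{B.3}
$$

The projector $P_\perp$ removes the first two terms and maps $\xi_p^2$ to $\xi_p^2-\pi^2T^2/3$ at leading order. With Eq. (32), this gives Eq. (33).

## References

[1] D. T. Son, Phys. Rev. Lett. **98**, 020604 (2007).

[2] E. Elliott, J. A. Joseph and J. E. Thomas, Phys. Rev. Lett. **112**, 040405 (2014).

[3] K. Dusling and T. Schäfer, Phys. Rev. Lett. **111**, 120603 (2013).

[4] Y. Nishida, Ann. Phys. **410**, 167949 (2019).

[5] T. Enss, Phys. Rev. Lett. **123**, 205301 (2019).

[6] J. Hofmann, Phys. Rev. A **101**, 013620 (2020).

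[7] K. Fujii and Y. Nishida, Phys. Rev. A **102**, 023310 (2020).

[8] K. Fujii and T. Enss, *Bulk viscosity of resonantly interacting fermions in the quantum virial expansion*, arXiv:2208.03353.

[9] J. Maki and S. Zhang, Phys. Rev. Lett. **125**, 240402 (2020).

[10] R. F. Snider and C. F. Curtiss, Phys. Fluids **1**, 122 (1958).

[11] S. Chapman and T. G. Cowling, *The Mathematical Theory of Non-Uniform Gases*, 3rd ed. (Cambridge University Press, 1970), Ch. 16.

[12] R. F. Snider, G. W. Wei and J. G. Muga, J. Chem. Phys. **105**, 3066 (1996).

[13] J. Sykes and G. A. Brooker, Ann. Phys. **56**, 1 (1970).

[14] G. M. Eliashberg, Sov. Phys. JETP **14**, 886 (1962).

[15] L. P. Kadanoff and G. Baym, *Quantum Statistical Mechanics* (Benjamin, 1962).

[16] K. Fujii and Y. Nishida, Phys. Rev. A **103**, 053320 (2021).

[17] E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).

[18] K. Huang and C. N. Yang, Phys. Rev. **105**, 767 (1957).

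[19] H. Højgaard Jensen, H. Smith and J. W. Wilkins, Phys. Lett. A **27**, 532 (1968).

[20] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958).

[21] N. Kaiser, *Single-particle potential from resummed ladder diagrams*, arXiv:1305.6234.

[22] C. J. Pethick and G. M. Carneiro, Phys. Rev. A **7**, 304 (1973).
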